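\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\ind{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Absorption of resurrected L\'evy processes]
{An integral test for the absorption of resurrected L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process; resurrection; absorption; ladder height; subordinator; zero-one law}
\subjclass[2010]{60G51}

\begin{document}

\begin{abstract}
We study whether a L\'evy process reaches 0 in finite time when its jumps out of the positive half-line
are suppressed. We give an integral test for absorption which contains the sufficient conditions of
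Caballero, Chaumont and Rivero. For the negative of a subordinator, the test is also necessary under a
mild regularity condition, whose growth bound is optimal. In the regularly varying case we locate the
threshold for absorption. Finally, we disprove the zero-one law conjectured by these authors, and prove it
under two additional assumptions, neither of which can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Start a real L\'evy process $X$ from $x>0$ and ignore every jump that would take it out of $(0,\infty)$.
The resulting process $Z$ is said to be resurrected, or censored. It may reach 0 at a finite time $\zeta$,
either by creeping or after infinitely many ignored jumps, and it then stays there. Writing
$f_\zeta(x)=P_x(\zeta<\infty)$, we wish to decide when
\[(P)\qquad f_\zeta(x)=1\quad\mbox{for all }x>0.\]

The construction goes back to Ikeda, Nagasawa and Watanabe \cite{inw} and to Meyer \cite{me}. The
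absorption problem was studied by Bogdan, Burdzy and Chen \cite{bbc} and by Wagner \cite{wa} for
symmetric processes, and by Du, Toniazzi and Xu \cite{dtx} and Kim, Song and Vondra\v{c}ek \cite{ksv}
for self-similar ones. The work closest to ours is that of Caballero, Chaumont and Rivero \cite{ccr}.
In the notation recalled below, their Theorem 3 gives $(P)$ when 0 is regular for $(-\infty,0)$,
$X$ drifts to $-\infty$ and
\begin{equation}\label{old}
\sup_{y>0}U^*(y)\bar\pi(y)<\kappa .
\end{equation}
Their Theorem 2 gives $(P)$ when $X$ creeps downward, does not drift to $\infty$, and either is monotone or
has an integrable descending ladder height. They ask whether (\ref{old}) can be dropped, at least for
subordinators, and they leave the Gamma subordinator undecided. They also conjecture that $f_\zeta$ is
identically 0 or identically 1 whenever $X$ does not drift to $\infty$. Li \cite{li} and Berger, Li and
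Schilling \cite{bls} have treated subordinators with a completely monotone L\'evy density, using a local
form of (\ref{old}).

In Section \ref{s2} we compute the action of the resurrection kernel in terms of the ladder height
processes. This leads in Section \ref{s3} to the main result, Theorem \ref{main}, an integral test which
contains both theorems of \cite{ccr} just quoted. A partial converse is proved in Section \ref{s4}. It shows
that the resurrected Gamma subordinator is never absorbed, so that (\ref{old}) cannot simply be dropped.
Section \ref{s5} extends the threshold known for stable processes to the regularly varying case. When $-X$ is
a subordinator with drift $a$ and L\'evy measure $\Pi$, the test reads
\[\int_0^1\frac{dy}{a+\int_{(0,y]}u\,\Pi(du)}<\infty,\]
and we show in Section \ref{s6} that it is equivalent to $(P)$ under a weak form of the doubling property.
Section \ref{s7} contains a corrected version of the conjecture. The examples of Section \ref{s8} show that
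the original conjecture is false, and that the equivalence fails for some subordinators.

We do not obtain a single necessary and sufficient condition valid for every L\'evy process. The cases that
remain are listed in the last section.

\section{The resurrected process}\label{s2}

\subsection{Definition and notation}
Let $\p_x$ be the law of $X$ started from $x$ and $\pi$ its L\'evy measure. Set
$\bar\pi(y)=\pi((-\infty,-y])$ for $y>0$, and $\tau=\inf\{t:X_t\le0\}$. Under $P_x$, the process $Z$
starts from $x$ at time $\tau_0=0$. After $\tau_n$ it follows the increments of $X$ until the first time
$\tau_{n+1}$ at which they would take it to $(-\infty,0]$, and we set $Z_{\tau_{n+1}}=Z_{\tau_{n+1}-}$.
If this value is 0, all later $\tau_k$ are equal to $\tau_{n+1}$. Finally $\zeta=\lim\tau_n$, and $Z_t=0$ for
$t\ge\zeta$.

Property $(P)$ fails if $X$ drifts to $\infty$ or if 0 is irregular for $(-\infty,0)$, see
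\cite[Section 7]{ccr}. Hence \emph{we assume throughout that $X$ does not drift to $\infty$ and that $0$ is
regular for $(-\infty,0)$}. The $\tau_n$ are then finite, and $Y_n=Z_{\tau_n}$ is a Markov chain on
$[0,\infty)$, absorbed at 0, with kernel $Kf(x)=\e_x f(X_{\tau-})$. We shall use the following local form of
$(P)$:
\[(L)\qquad f_\zeta(0+)=1,\quad\mbox{and}\quad P_x(\zeta<\infty\mbox{ or }Y_n\to\infty)=1\ \mbox{ for all }x>0.\]

\subsection{The resurrection kernel}
Let $H^*$ be the descending ladder height process, with drift $a$, L\'evy measure $\Pi$ and renewal measure
$U^*$. Let $U$ be the renewal measure of the ascending ladder height process. We write
$\bar\Pi(y)=\Pi([y,\infty))$, $U^*(x)=U^*([0,x])$ and $U(x)=U([0,x])$. By our assumptions, $H^*$ is neither
killed nor compound Poisson. Thus $U^*$ is diffuse, has full support and has infinite mass. The process $X$
creeps downward if and only if $a>0$. If $X$ drifts to $-\infty$, then $U$ has finite mass $1/\kappa$. If $-X$
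is a subordinator, we take $H^*=-X$, $U=\delta_0$ and $\kappa=1$.

Set $Gh(x)=\int_{[0,x)}h(x-\ell)\,U^*(d\ell)$. With the usual normalisation of local times,
\begin{align}
\e_x\int_0^\tau h(X_t)\,dt&=\int_{[0,x)}U^*(d\ell)\int_{[0,\infty)}U(dv)\,h(x-\ell+v),\label{pot}\\
\bar\Pi(y)&=\int_{[0,\infty)}\bar\pi(y+v)\,U(dv),\label{vigon}\\
U^**\big(a\delta_0(du)+\bar\Pi(u)\,du\big)&=\mbox{Lebesgue measure on }[0,\infty).\label{conv}
\end{align}
The first identity is \cite[Theorem VI.20]{be}, the second is due to Vigon \cite{vi}, and the third is checked
by Laplace transform. Our test involves the functions
\[m(y)=a+\int_{(0,y]}u\,\Pi(du)>0,\qquad N(y)=\int_{(y,\infty)}\bar\pi(v)\,U(dv),\qquad y>0.\]
Renewal measures satisfy $U((y,r])\le U([0,r-y])$. Integrating this inequality over the size $r$ of the
negative jumps and using (\ref{vigon}), we get
\begin{equation}\label{NPi}
N\le\bar\Pi .
\end{equation}

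For a Borel function $\phi:(0,\infty)\to[0,\infty)$, define
\begin{align*}
B\phi(y)&=a\phi(y)+\int_0^y\phi(u)\,\Pi([y-u,y))\,du,\\
R\phi(y)&=\int_{(0,\infty)}U(dv)\,\bar\pi(y+v)\int_y^{y+v}\phi(u)\,du .
\end{align*}
The first operator measures the descent of the infimum. The second measures the gain made when the process
is resurrected above its infimum.

\begin{lemma}\label{kernel}
If $f(x)=\int_0^x\phi(u)\,du$ is finite for all $x$, then $GB\phi\le f$ and
\[Kf+GB\phi=f+GR\phi .\]
\end{lemma}
\begin{proof}
By (\ref{conv}), $f=Gh$, where $h(y)=a\phi(y)+\int_0^y\phi(u)\bar\Pi(y-u)\,du=B\phi(y)+\bar\Pi(y)f(y)$.
Since $f(0)=0$, the compensation formula gives $Kf(x)=\e_x\int_0^\tau(\bar\pi f)(X_t)\,dt$. By (\ref{pot})
and (\ref{vigon}), this is $G(\bar\Pi f+R\phi)(x)$.
\end{proof}

\subsection{Lyapunov functions}
We first read the finiteness of $\zeta$ on the chain $Y$.

\begin{lemma}\label{series}
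For all $x>0$, $\{\zeta<\infty\}=\{\sum_nU^*(Y_n)<\infty\}$, $P_x$-a.s.
\end{lemma}
\begin{proof}
Let $\varrho(x)=\e_x(1-e^{-\tau})$. Apply the conditional Borel--Cantelli lemma to the variables
$1-e^{-(\tau_{n+1}-\tau_n)}$. It shows that, almost surely, $\zeta<\infty$ if and only if
$\sum\varrho(Y_n)<\infty$.

Let $\kappa^*(\cdot,\cdot)$ be the Laplace exponent of the bivariate descending ladder process. By the
Wiener--Hopf factorisation, $\int e^{-\lambda x}d\varrho(x)=\kappa^*(1,0)/\kappa^*(1,\lambda)$. The renewal
function of a possibly killed subordinator with exponent $\Phi$ is comparable to $1/\Phi(1/x)$, see
\cite[Proposition 1.4]{be2}. Since
$\kappa^*(0,\lambda)\le\kappa^*(1,\lambda)\le\kappa^*(1,0)+\kappa^*(0,\lambda)$, the functions $\varrho$ and
$U^*$ are comparable on $(0,1]$. Both are positive and nondecreasing, so the two series converge together.
\end{proof}

The next lemma is of Foster--Lyapunov type. Its second part uses the stopping argument of Robbins and
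Siegmund \cite{rs}. Since $U^*$ is diffuse, inequalities involving $B$ and $R$ need only hold outside a
countable set, and they are always understood in this sense.

\begin{lemma}\label{lyap}
$(i)$ If $\phi$ is integrable on $(0,\infty)$ and $B\phi\ge R\phi+c\ind_{(0,\delta)}$ for some $c,\delta>0$,
then $(L)$ holds.

$(ii)$ Suppose that $\phi$ is locally integrable on $(0,\infty)$, vanishes on $[1,\infty)$, and satisfies
$\int_0^1\phi=\infty$ and $B\phi\le R\phi+C$ for a constant $C>0$. Then $f_\zeta(x)=0$ for all $x>0$.
\end{lemma}
\begin{proof}
$(i)$ By Lemma \ref{kernel}, $Kf\le f-cG\ind_{(0,\delta)}$. The function
$G\ind_{(0,\delta)}(x)=U^*(x)-U^*((x-\delta)^+)$ is continuous and positive, and equals $U^*(x)$ for
$x\le\delta$. On each $(0,b]$ it therefore dominates a multiple of $U^*$. It follows that $f(Y_n)$ is a bounded
supermartingale and that $\sum U^*(Y_n)\ind_{\{Y_n\le b\}}<\infty$ a.s., for every $b$.

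The only possible limit points of $(Y_n)$ are thus 0 and $\infty$. As $f(Y_n)$ converges and
$f(0)<f(\infty)$, either $Y_n\to0$ or $Y_n\to\infty$. In the first case $\zeta<\infty$ by Lemma \ref{series}.
The second case has probability at most $f(x)/f(\infty)$, which tends to 0 with $x$.

$(ii)$ Let $\phi_\varepsilon=\phi\ind_{(\varepsilon,\infty)}$. On $(0,\varepsilon]$ we have
$B\phi_\varepsilon=0$, and on $(\varepsilon,\infty)$ we have $B\phi_\varepsilon\le B\phi$ and
$R\phi_\varepsilon=R\phi$. Hence $B\phi_\varepsilon\le R\phi_\varepsilon+C$. By Lemma \ref{kernel} and $K1=1$,
the function $V_\varepsilon(x)=\int_x^\infty\phi_\varepsilon$ satisfies
$KV_\varepsilon\le V_\varepsilon+CU^*$. By monotone convergence, so does $V(x)=\int_x^\infty\phi$, where
$V(0)=\infty$.

Fix $b>0$ and stop the supermartingale $V(Y_n)-C\sum_{k<n}U^*(Y_k)$ at the first $n$ such that
$\sum_{k\le n}U^*(Y_k)>b$. It is then bounded from below, so it has a finite limit. On the event
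$\{\sum_kU^*(Y_k)\le b\}$, however, $Y_n\to0$ and $V(Y_n)\to\infty$. This event is therefore null for every
$b$, and we conclude by Lemma \ref{series}.
\end{proof}

\section{A test for absorption}\label{s3}

Set $F(x)=\int_0^xdy/m(y)$, and consider the conditions
\[(C_0)\quad\int_0^1\frac{1+N(y)}{m(y)}\,dy<\infty,\qquad\qquad
(C_\infty)\quad\int_1^\infty\frac{N(y)}{m(y)}\,dy<\infty.\]

\begin{theorem}\label{main}
$(a)$ If $(C_0)$ holds, then $(L)$ holds.

$(b)$ If $(C_\infty)$ holds, then $P_x(Y_n\to\infty)=0$ for all $x>0$.

$(c)$ If both conditions hold, then $(P)$ holds. If moreover $X$ drifts to $-\infty$, there is a constant $C$
such that $E_x(\zeta)\le CF(x)$ for all $x>0$. One can take $C=1$ when $-X$ is a subordinator.
\end{theorem}
\begin{proof}
If $\phi$ is nonincreasing, then at every continuity point $y$ of $m$,
\begin{equation}\label{BR}
B\phi(y)\ge m(y)\phi(y),\qquad R\phi(y)\le\int_0^\infty\phi(y+u)N(u)\,du .
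\end{equation}
The first bound follows from $a+\int_0^y\Pi([s,y))\,ds=m(y-)$, and the second from
$\bar\pi(y+v)\le\bar\pi(v)$.

$(a)$ The function $N/m$ is nonincreasing and integrable at 0. We can thus choose $\lambda>0$ such that
$\int_0^\infty e^{-\lambda u}N(u)/m(u)\,du\le1/2$. The function $\phi_\lambda(y)=e^{-\lambda y}/m(y)$ is
integrable, and (\ref{BR}) gives
\begin{equation}\label{local}
B\phi_\lambda(y)-R\phi_\lambda(y)\ge\tfrac12e^{-\lambda y}.
\end{equation}
Hence Lemma \ref{lyap}$(i)$ applies.

$(b)$ Let $\phi(y)=1/m(y\vee1)$ and $f(x)=\int_0^x\phi$. By $(C_\infty)$ and (\ref{NPi}),
\[J:=\int_{(0,\infty)}f(v)\bar\pi(v)\,U(dv)=\int_0^\infty N(u)\phi(u)\,du<\infty.\]
Since $f$ is concave, $R\phi(y)\le\int f(v)\bar\pi(y+v)\,U(dv)$. This is at most $J$, and tends to 0 as
$y\to\infty$ by dominated convergence. Also $B\phi\ge1$ on $(1,\infty)$. So there is $b>1$ such that
\begin{equation}\label{global}
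B\phi-R\phi\ge\tfrac12-(J+1)\ind_{(0,b)}.
\end{equation}
As $G\ind_{(0,b)}\le U^*(b)$, Lemma \ref{kernel} gives $Kf\le f-\frac12U^*+(J+1)U^*(b)$. Since
$U^*(\infty)=\infty$, we have $Kf\le f-1$ outside a bounded interval. From every starting point, the chain
therefore enters this interval almost surely. Hence it does so infinitely often.

$(c)$ Property $(P)$ follows from $(a)$ and $(b)$. Under both conditions, the proof of (\ref{global}) also
applies to $1/m$, with other constants $J$ and $b$. By (\ref{local}), the function
$\phi=1/m+2(J+1)e^{\lambda b}\phi_\lambda$ then satisfies $B\phi-R\phi\ge1/2$, and its primitive $f$ is at most
a multiple of $F$. Thus $Kf\le f-\frac12U^*$, so that $\sum_nE_xU^*(Y_n)\le2f(x)$.

If $X$ drifts to $-\infty$, then (\ref{pot}) gives $\e_x(\tau)=U^*(x)/\kappa$. Therefore
$E_x(\zeta)=\kappa^{-1}\sum_nE_xU^*(Y_n)\le2f(x)/\kappa$. If $-X$ is a subordinator, then $R=0$ and
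$\kappa=1$, and the choice $\phi=1/m$ gives $KF\le F-U^*$.
\end{proof}

We now check that Theorem \ref{main} contains Theorems 2 and 3 of \cite{ccr}.

\begin{corollary}\label{contains}
$(i)$ If $X$ creeps downward, then $(C_0)$ holds.

$(ii)$ If $H^*$ has finite mean, or if $-X$ is a subordinator, then $(C_\infty)$ holds.

$(iii)$ If $X$ drifts to $-\infty$ and satisfies $(\ref{old})$, then $(C_0)$ and $(C_\infty)$ hold.
\end{corollary}
\begin{proof}
Parts $(i)$ and $(ii)$ follow from (\ref{NPi}), from $m\ge a$, and from the fact that $N=0$ when $-X$ is a
subordinator.

For $(iii)$, let $c=\kappa^{-1}\sup U^*\bar\pi<1$ and $M(y)=a+\int_0^y\bar\Pi$. By (\ref{vigon}),
$U^*\bar\Pi\le c$, and by (\ref{conv}), $y\le U^*(y)M(y)$. Hence $y\bar\Pi(y)\le cM(y)$. This implies
$m\ge(1-c)M$, and also $M(y)\ge(y/x)^cM(x)$ for $y\le x$. Consequently
\[F(x)\le\frac{x}{(1-c)^2M(x)}\le\frac{U^*(x)}{(1-c)^2},\qquad
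\int_0^\infty\frac{N(y)}{m(y)}\,dy=\int_{(0,\infty)}F\bar\pi\,dU\le\frac{c}{(1-c)^2}.\qedhere\]
\end{proof}

\noindent For subordinators, the same computation near 0 shows that
$\limsup_{y\to0}U^*(y)\bar\pi(y)<1$ implies $(C_0)$. This is the condition used in \cite{bls}.

\section{A criterion for non absorption}\label{s4}

Whatever the positive jumps of $X$, the finiteness of $F$ is necessary for absorption as soon as the negative
jumps have a monotone density.

\begin{theorem}\label{convex}
If $\bar\pi$ is convex and $\int_0^1dy/m(y)=\infty$, then $f_\zeta(x)=0$ for all $x>0$.
\end{theorem}
\begin{proof}
Here $a=0$, so $\Pi$ is infinite. By (\ref{vigon}), $\Pi$ has a nonincreasing density $p$, and
$m(y)\ge y^2p(y)/2$. Let $q(y)=y^2/m(y)$. Then $pq\le2$, whence $q(0+)=0$. Moreover $q$ is locally Lipschitz,
with derivative
\[q'(y)=\frac{2y}{m(y)}\Big(1-\frac{y^2p(y)}{2m(y)}\Big)\in\Big[0,\frac{2y}{m(y)}\Big].\]
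In particular $q$ is nondecreasing, so that $m(y)\le4m(y/2)$.

Set $\phi(y)=q'(y)y^{-1}\ind_{\{y<1\}}$. By Fubini's theorem,
$\int_0^1\phi\ge\int_0^1q(y)y^{-2}dy=\infty$. Split the integral defining $B\phi(y)$ at $y/2$. Use
$\phi(u)\le2/m(y/2)$ for $u\ge y/2$, and $\Pi([y-u,y))\le up(y/2)$ for $u<y/2$. This gives
\[B\phi(y)\le\frac{2m(y)}{m(y/2)}+p(y/2)q(y/2)\le10 ,\]
and Lemma \ref{lyap}$(ii)$ applies.
\end{proof}

\noindent When $-X$ is a Gamma subordinator, $\bar\pi$ is convex and $m(y)=O(y)$, so $Z$ is never absorbed.
This settles the case left open in \cite[Remark 2]{ccr}. Now let $-X$ be a driftless subordinator with L\'evy
measure $y^{-1}\log^\eta(1/y)\,dy$ on $(0,1)$, where $\eta\ge0$. Then $m(y)\sim y\log^\eta(1/y)$, so
$f_\zeta\equiv1$ if $\eta>1$ and $f_\zeta\equiv0$ if $\eta\le1$. Condition (\ref{old}) fails for all these
processes, because $\bar\pi$ is slowly varying at 0 and hence $U^*(y)\bar\pi(y)\to1$, see \cite[p.~75]{be}.

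\section{The regularly varying case}\label{s5}

For a stable process with jumps of both signs, $N(y)/m(y)$ is a multiple of $1/y$, so $(C_0)$ just fails. In
this regime $B$ and $R$ have the same order, and their constants must be compared. Let $\psi$ be the digamma
function.

\begin{theorem}\label{rv}
Assume that $a=0$, and that $\bar\pi$ and $U$ are regularly varying at $0$ with indices $-\alpha$ and
$\gamma>0$, where $\beta=\alpha-\gamma\in(0,1)$. Set
\[\Delta=\psi(\alpha)-\psi(\beta)+\psi(1-\beta)-\psi(1).\]
If $\Delta<0$, then $(L)$ holds, and $(P)$ holds under $(C_\infty)$. If $\Delta>0$ and $\bar\pi$ is convex,
then $f_\zeta(x)=0$ for all $x>0$.
\end{theorem}
\begin{proof}
Let $\mu_y$ be the image of the measure $\bar\pi(y+v)U(dv)/(\bar\pi(y)U(y))$ under $v\mapsto t=v/y$. As
$y\to0$, it converges vaguely on $[0,\infty)$ to $\mu(dt)=\gamma t^{\gamma-1}(1+t)^{-\alpha}dt$. By Potter's
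bounds \cite[Theorem 1.5.6]{bgt}, for each $\varepsilon>0$ and all small $y$,
\[\mu_y([2^k,2^{k+1}))\le C2^{-k(\beta-\varepsilon)}\quad\mbox{if }1\le2^k\le1/y,\qquad
\mu_y((1/y,\infty))\le\frac{N(1)}{\bar\pi(y)U(y)}\le Cy^{\beta-\varepsilon}.\]
Hence (\ref{vigon}) gives $\bar\Pi(y)\sim\mu(\mathbb{R}_+)\bar\pi(y)U(y)$, which is regularly varying with
index $-\beta$. For $\theta\in(-1,\beta)$ and $\phi_\theta(y)=y^{\theta-1}\ind_{\{y<1\}}$, the same bounds give
\[\frac{R\phi_\theta(y)}{y^\theta\bar\Pi(y)}\longrightarrow
\mathsf{r}(\theta):=\frac1{\mu(\mathbb{R}_+)}\int_0^\infty\mu(dt)\int_1^{1+t}s^{\theta-1}ds .\]
If $\theta>0$, or if $\bar\pi$ is convex, we also have
\[\frac{B\phi_\theta(y)}{y^\theta\bar\Pi(y)}
=\int_0^1s^{\theta-1}\Big(\frac{\bar\Pi((1-s)y)}{\bar\Pi(y)}-1\Big)ds\longrightarrow
\mathsf{b}(\theta):=\int_0^1s^{\theta-1}\big((1-s)^{-\beta}-1\big)ds .\]
Domination follows from Potter's bounds and, in the convex case, from the inequality
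$\bar\Pi((1-s)y)-\bar\Pi(y)\le2s\bar\Pi(y/2)$ for $s\le1/2$. The functions $\mathsf{r}$ and $\mathsf{b}$ are
continuous, with $\mathsf{r}(0)=\psi(\alpha)-\psi(\beta)$ and $\mathsf{b}(0)=\psi(1)-\psi(1-\beta)$. Thus
$\mathsf{r}(0)-\mathsf{b}(0)=\Delta$.

If $\Delta<0$, choose $\theta\in(0,\beta)$ with $\mathsf{r}(\theta)<\mathsf{b}(\theta)$. Since
$y^\theta\bar\Pi(y)\to\infty$, we have $B\phi_\theta\ge R\phi_\theta+1$ on some interval $(0,\delta)$. Then
$\phi=\phi_\theta\ind_{(0,\delta)}$ satisfies the assumption of Lemma \ref{lyap}$(i)$, because $R\phi=0$ on
$[\delta,\infty)$. Under $(C_\infty)$, Theorem \ref{main}$(b)$ gives $(P)$.

If $\Delta>0$, choose $\theta\in(-1,0)$ with $\mathsf{r}(\theta)>\mathsf{b}(\theta)$. Then
$B\phi_\theta\le R\phi_\theta$ on some interval $(0,\delta)$. For $y\ge\delta$, with $p$ the nonincreasing
density of $\Pi$,
\[B\phi_\theta(y)\le p(\delta/2)\int_0^{\delta/2}u^\theta du+(\delta/2)^{\theta-1}\int_0^1\bar\Pi(u)\,du .\]
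Hence Lemma \ref{lyap}$(ii)$ applies.
\end{proof}

\noindent For stable processes, $\beta=\alpha\p_0(X_1<0)$, and $\Delta$ is the constant obtained by the
Lamperti transformation in \cite[Section 6]{ccr}; see also \cite{ksv}. Theorem \ref{rv} requires no
self-similarity.

\section{When $-X$ is a subordinator}\label{s6}

In this section $X=-S$, where $S$ is a subordinator with drift $a$ and L\'evy measure $\Pi$. We shall use the
regularity condition
\[(D)\qquad\limsup_{z\to0}\int_{(z,2z]}\frac{dm(y)}{m(y)}<\infty .\]
The integral is at most $\log(m(2z)/m(z))$. So $(D)$ holds if $m(2z)=O(m(z))$, and in particular if $\Pi$ has a
nonincreasing density near 0. Each atom contributes at most 1, so $(D)$ also holds if $\Pi$ is purely atomic with
a bounded number of atoms in each $(z,2z]$. Below, ``a.e.'' refers to Lebesgue measure on $(0,\infty)$.

\begin{theorem}\label{sub}
$(a)$ Under $(D)$, property $(P)$ holds if and only if $\int_0^1dy/m(y)<\infty$. If this integral diverges,
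then $f_\zeta=0$ a.e.

$(b)$ For every subordinator, either $f_\zeta=0$ a.e.\ or $f_\zeta=1$ a.e.
\end{theorem}

By Theorem \ref{main}, we may assume that the integral diverges. Then $a=0$ and $\Pi$ is infinite. Recall that
$S$ then passes each fixed level by a jump, almost surely \cite[Theorem III.4]{be}.

The idea is to run the process from all starting points at once. Fix $w>0$ and build the processes $Z^x$,
$x\in(0,w]$, from the same $S$. Let $A$ be a finite set of jump times in $[0,t]$, and let $S^A_s$ be the sum of
the jumps in $[0,s]\setminus A$. The process $Z^x$ is alive at time $t$, having ignored exactly the jumps in
$A$, if and only if
\[x>S^A_t\qquad\mbox{and}\qquad x\le S^A_s+\Delta S_s\ \mbox{ for all }s\in A.\]
These starting points form an interval $(S^A_t,S^A_t+\ell]$, which $x\mapsto Z^x_t$ translates onto
$(0,\ell]$. If it is nonempty, we call it a \emph{piece} at time $t$. The pieces form a binary fragmentation, and
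absorption is the loss of mass to dust familiar in that theory, see \cite{ha}.

Let $n_t(z)$ be the number of pieces of length greater than $z$. For $\lambda\ge0$, set
\[g_\lambda(z)=\frac1w\,E\int_0^\infty e^{-\lambda t}n_t(z)\,dt .\]
Let $\mathbf{P}$ be the law of $Z$ started from a uniform point of $(0,w]$. Then $g_\lambda$ is nonincreasing,
and it is the density of the $\lambda$-potential measure of $Z$ on $(0,\infty)$ under $\mathbf{P}$. Finally, let
$T_z=\inf\{t:Z_t\le z\}$ and $I_h(y)=\int_0^yh(u)\,du$.

\begin{lemma}\label{pieces}
For $z\in(0,w)$ and $h\in\{f_\zeta,1-f_\zeta\}$,
\begin{equation}\label{regen}
g_0(z)\int_{(0,z]}I_h(y)\,\Pi(dy)\le\frac{I_h(w)}w,\qquad\mbox{and hence}\qquad g_0(z)m(z)\le1 .
\end{equation}
Moreover $T_z<\infty$ a.s., and for all $\lambda\ge0$ and $C\ge1$,
\begin{equation}\label{flux}
\mathbf{E}(e^{-\lambda T_z})\le\frac zw+g_\lambda(z)m(Cz)+\int_{(Cz,w)}\frac zy\,\frac{dm(y)}{m(y)} .
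\end{equation}
\end{lemma}
\begin{proof}
Suppose that $S$ has a jump of size $y\le z$ at time $t$. In each piece of length greater than $z$ at time $t-$,
the points which ignore this jump form a new piece of length $y$. Since pieces only shrink, a given starting
point $x$ is involved in such an event at most once. Let $\sigma^x\le\infty$ be the corresponding stopping time.
By the strong Markov property, $h(x)\ge E(h(Z^x_{\sigma^x});\sigma^x<\infty)$. Integrating over $x\in(0,w]$ and
using the compensation formula, we get
\[I_h(w)\ge E\sum_tn_{t-}(z)\,I_h(\Delta S_t)\ind_{\{0<\Delta S_t\le z\}}
=wg_0(z)\int_{(0,z]}I_h(y)\,\Pi(dy).\]
Adding the inequalities for the two choices of $h$ gives $g_0m\le1$.

Before $T_z$, only jumps larger than $z$ can be ignored, and their times do not accumulate. Hence $T_z$ is finite
and, if $Z_0>z$, the process enters $(0,z]$ by a jump. The compensation formula gives
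\[\mathbf{E}(e^{-\lambda T_z})=\frac zw+\int\Pi(dy)\int_{y\vee z}^{y+z}g_\lambda(u)\,du .\]
For $y\le Cz$, the inner integral is at most $yg_\lambda(z)$. For $y>Cz$ it is at most $z/m(y)$, and it
vanishes for $y\ge w$. Since $dm(y)=y\,\Pi(dy)$, this proves (\ref{flux}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
$(a)$ Suppose that $f_\zeta$ is not a.e.\ zero. Then $r:=\mathbf{E}(e^{-\zeta})>0$ for some $w$. By $(D)$,
$\Lambda:=\sup_{z\le w}\int_{(z,2z]}dm/m$ is finite, and a dyadic decomposition bounds the last term of
(\ref{flux}) by $2\Lambda/C$. Fix $C$ so that this is at most $r/4$. Since $T_z\le\zeta$, we obtain
\[g_1(z)\ge\frac r{2m(Cz)}\qquad\mbox{for }z\le rw/4.\]
But $\int g_1\le1$, which contradicts the divergence of $\int_0^1dy/m(y)$.

$(b)$ We use a minorisation in the manner of Doeblin, along a sequence of P\'olya peaks of $m$. The function
$m(y)/y^2$ is upper semicontinuous and tends to 0 at infinity. It is unbounded near 0, since otherwise
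$\Pi((y/2,y])=O(y)$ and $\Pi$ would be finite. Maximising it over $[\varepsilon,\infty)$ and letting
$\varepsilon\to0$, we find $z_n\to0$ such that
\[m(y)\le(y/z_n)^2m(z_n)\qquad\mbox{for all }y\ge z_n .\]
For $z=z_n$, the last term of (\ref{flux}) is at most $\sum_{k\ge0}2\log(2^{k+1}C)/(2^kC)$. This is less than
$1/4$ for a suitable absolute constant $C$. Taking $\lambda=0$, we get $g_0(z_n)m(z_n)\ge1/(2C^2)$ whenever
$z_n\le w/4$.

For one of the two functions $h\in\{f_\zeta,1-f_\zeta\}$, the inequality
$\int_{(0,z_n]}I_h\,d\Pi\ge m(z_n)/2$ holds for infinitely many $n$. Neither $h$ nor $(z_n)$ depends on $w$. So
(\ref{regen}) yields, with $c=1/(4C^2)$,
\begin{equation}\label{doeblin}
I_h(w)\ge cw\qquad\mbox{for all }w>0 .
\end{equation}

Suppose that $h=f_\zeta$. Applying (\ref{doeblin}) to the length of each piece at time $t$, we get
\[\mathbf{P}(t<\zeta<\infty)=\mathbf{E}(h(Z_t);t<\zeta)\ge c\,\mathbf{P}(t<\zeta).\]
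Letting $t\to\infty$ gives $\mathbf{P}(\zeta=\infty)=0$.

Suppose that $h=1-f_\zeta$. Since $S$ does not creep, $Y_k>0$ a.s. The starting points whose $k$-th ignored jump
occurs by time $t$ form a countable disjoint union of pieces, each taken at the time of that jump. The map
$x\mapsto Y_k^x$ translates each of them onto an interval $(0,\ell]$. Hence
\[\mathbf{P}(\tau_k\le t,\ \zeta=\infty)=\mathbf{E}(h(Y_k);\tau_k\le t)\ge c\,\mathbf{P}(\tau_k\le t).\]
As $k\to\infty$, the events $\{\tau_k\le t\}$ decrease to $\{\zeta\le t\}$, and so
$\mathbf{P}(\zeta\le t)=0$ for all $t$. In both cases $w$ is arbitrary, which ends the proof.
\end{proof}

Without any regularity, the test characterises the subordinators for which absorption survives the addition of
jumps. It is therefore the weakest sufficient condition for $(P)$ that is monotone in $\Pi$.

\begin{corollary}\label{robust}
For every subordinator, $\int_0^1dy/m(y)<\infty$ if and only if $(P)$ holds for all subordinators with the same
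drift and with L\'evy measure $\Pi'\ge\Pi$.
\end{corollary}
\begin{proof}
If the integral converges, apply Theorem \ref{main} and $m'\ge m$. If it diverges, take
\[\Pi'=\Pi+\sum_{k\ge0}2^k\big(m(2^{1-k})-m(2^{-k})\big)\delta_{2^{-k}} .\]
For $y\in[2^{-k},2^{1-k})$ we have $m'(y)=m(y)+m(2^{1-k})\le2m(2y)$, so $\int_0^1dy/m'(y)=\infty$. Each point
$2^{-k}$ and each interval $(2^{-k},2^{1-k})$ has mass at most 1 for $dm'/m'$. Thus $m'$ satisfies $(D)$, and
Theorem \ref{sub} shows that $(P)$ fails for $\Pi'$.
\end{proof}

\section{The zero-one law}\label{s7}

We return to a general $X$. When the resolvent is absolutely continuous, escape to infinity is the only
obstruction to the conjecture of \cite[Section 2.3]{ccr}.

\begin{theorem}\label{01}
Assume that the resolvent kernels of $X$ are absolutely continuous. Then $f_\zeta$ is continuous on
$(0,\infty)$. Moreover, either $f_\zeta(x)=0$ for all $x>0$, or
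\[f_\zeta(x)=1-P_x(Y_n\to\infty)\quad\mbox{for all }x>0.\]
If in addition $(C_\infty)$ holds, then $f_\zeta$ is identically $0$ or identically $1$ on $(0,\infty)$.
\end{theorem}
\begin{proof}
Set $f_\zeta=1$ on $(-\infty,0]$, and let $\mathbf{e}_q$ be an independent exponential time of rate $q$. Since
$f_\zeta(x)=E_xf_\zeta(Z_{\mathbf{e}_q})$, we have for $x\ge\varepsilon>0$,
\[|f_\zeta(x)-\e_xf_\zeta(X_{\mathbf{e}_q})|\le\p_\varepsilon(\tau\le\mathbf{e}_q),\]
which tends to 0 as $q\to\infty$. The function $x\mapsto\e_xf_\zeta(X_{\mathbf{e}_q})$ is the convolution of a
bounded function with an integrable one. It is thus continuous, and so is $f_\zeta$. If $-X$ is a subordinator,
the result now follows from Theorem \ref{sub}$(b)$.

Assume that $-X$ is not a subordinator and that $f_\zeta>0$ on some interval $(x_1,x_2)\subset(0,\infty)$. Since
$U^*$ has full support, $X$ started from any $x\ge x_2$ visits this interval before $\tau$ with positive
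probability. Hence $f_\zeta>0$ on $[x_2,\infty)$.

Fix $b\ge x_2$. There are $t,r>0$ such that the following event has a probability $c>0$: $X_t-X_0>b$, and $X$
has no positive jump larger than $r$ before $t$. Before $\zeta$ we have $Z_s-Z_0\ge X_s-X_0$, and $Z$ has the
same positive jumps as $X$. So on this event, $Z$ started from $x\le b$ either is absorbed or visits $[b,b+r]$.
It follows that
\[\inf_{(0,b]}f_\zeta\ge c\min_{[b,b+r]}f_\zeta>0 .\]
The martingale $f_\zeta(Y_n)$ converges a.s.\ to $\ind_{\{\zeta<\infty\}}$. Therefore $Y_n\to\infty$ a.s.\ on
$\{\zeta=\infty\}$. The reverse inclusion follows from Lemma \ref{series}, and the last assertion from Theorem
\ref{main}$(b)$.
\end{proof}

\section{Three counterexamples}\label{s8}

The first example disproves the conjecture of \cite{ccr} and shows that $(C_\infty)$ cannot be removed from
Theorems \ref{main} and \ref{01}. It also shows that the finite mean assumption cannot be removed from
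\cite[Theorem 2]{ccr}.

\begin{proposition}\label{escape}
There is a L\'evy process which has transition densities, creeps downward and drifts to $-\infty$, and for which
$f_\zeta(0+)=1$ and $\lim_{x\to\infty}f_\zeta(x)=0$.
\end{proposition}
\begin{proof}
Let $X$ be a standard Brownian motion plus an independent compound Poisson process, with $\pi((-e,e))=0$ and
\[\bar\pi(y)=1/\log y,\qquad\pi([y,\infty))=(\log y)^{-3/2},\qquad y\ge e .\]
It has densities and creeps downward, so $f_\zeta(0+)=1$ by Theorem \ref{main}$(a)$. By Erickson's theorem
\cite{er}, a random walk whose step $\xi$ has $E|\xi|=\infty$ tends to $-\infty$ faster than linearly if
$\int_0^\infty y\,P(\xi\in dy)/\int_0^yP(\xi<-u)\,du<\infty$. This applies to the jumps of $X$, since
$\int_e^\infty\pi(dy)/\bar\pi(y)<\infty$. Hence $X_t/t\to-\infty$.

Let $V(x)=1/\log(x\vee e)$. For large $x$, the generator of $Z$ applied to $V$ is
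\[\frac12V''(x)+\int_e^x\big(V(x-y)-V(x)\big)\frac{dy}{y\log^2y}
+\int_e^\infty\big(V(x+y)-V(x)\big)\pi(dy).\]
The first two terms are $O(\log^{-4}x)$. To see this for the second one, use
$V(x-y)-V(x)=O(y/(x\log^2x))$ for $y\le x/2$, and $\int_0^x(V(u)-V(x))\,du=O(x/\log^2x)$ for $y>x/2$. Keeping
only the jumps $y\ge x^2$, the third term is at most $-\frac12V(x)(2\log x)^{-3/2}$. The sum is therefore
negative on some half-line $[b,\infty)$. Then $V(Z)$, stopped when $Z$ enters $[0,b]$, is a supermartingale, and
$f_\zeta(x)\le V(x)/V(b)$ for $x>b$.
\end{proof}

The conjecture fails even for subordinators. Thus absolute continuity cannot be removed from Theorem \ref{01},
and ``a.e.'' cannot be removed from Theorem \ref{sub}.

\begin{proposition}\label{digits}
There is a subordinator satisfying $(D)$ for which $f_\zeta=0$ a.e., while $f_\zeta(x)\ge2/3$ for some $x>0$.
\end{proposition}
\begin{proof}
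Let $q_n=16^{n+1}$, $d_0=1$ and $d_n=d_{n-1}/q_n$. Take $a=0$ and $\Pi=\sum_{n\ge1}q_n\delta_{d_n}$, which
satisfies $(D)$. On $(0,d_n)$ we have $m\le2d_n$, so $F(d_n)\ge1/2$ for all $n$. The integral therefore diverges,
and $f_\zeta=0$ a.e.\ by Theorem \ref{sub}.

Let $j_n=(1-2^{-n})q_n$ and $x=\sum_{n\ge1}j_nd_n$. Since $j_k\le q_k-1$, we have
$\sum_{k>n}j_kd_k\le d_n$. Let $\nu_n(t)$ count the jumps of $S$ of size $d_n$ up to time $t$, and let
$\sigma_n$ be the time of the $j_n$-th one. By Chebyshev's inequality,
\[P\big(|\sigma_n-(1-2^{-n})|\ge2^{-n-2}\big)\le4^{n+2}/q_n=4^{-n}.\]
So with probability at least $2/3$, the sequence $(\sigma_n)$ increases strictly to 1. On this event, consider
the path
\[\widetilde Z_t=\sum_{n\ge1}(j_n-\nu_n(t))^+d_n,\qquad t<1 .\]
It is positive and tends to 0 as $t\uparrow1$. It performs the jumps of size $d_n$ up to time $\sigma_n$. It
ignores the later ones, and at those times $\widetilde Z_{t-}\le\sum_{k>n}j_kd_k\le d_n$. Only finitely many
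jumps are ignored before any $t<1$. Hence $\widetilde Z=Z^x$ on $[0,1)$, and $\zeta=1$.
\end{proof}

Finally, the test is not necessary for all subordinators, and the bound in $(D)$ cannot be replaced by any
function tending to infinity. In the following example, a cascade of atoms lets $Z$ jump over the regions where it
would be slow.

\begin{proposition}\label{skip}
Let $\omega(z)\to\infty$ as $z\to0$. There is a subordinator for which $(P)$ holds,
$\int_0^1dy/m(y)=\infty$, and $\int_{(z,2z]}dm/m\le\omega(z)$ for all small $z$.
\end{proposition}
\begin{proof}
For $n\ge1$, let $k_n=2^n$ and $Q_n\ge k_n^3$. Set $z_0=1$ and
\[z_n=z_{n-1}Q_n^{-(k_n^2-k_n+1)},\qquad\varepsilon_n=z_n/k_n,\qquad b_n=k_nz_n .\]
Note that $b_n\le z_{n-1}/k_n^2$. The $n$-th \emph{block} consists of the points $j\varepsilon_n$,
$k_n\le j\le k_n^2$, which run from $z_n$ to $b_n$. Let $m_1$ be the right-continuous step function which jumps
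only at the points of the blocks and satisfies
\[m_1(j\varepsilon_n)=z_nQ_n^{\,j-k_n+1}.\]
It is multiplied by $Q_n$ at each point of the $n$-th block, and equals $z_{n-1}$ on $[b_n,z_{n-1})$. Also
$m_1(y)\ge y$ on $(0,1]$. Take $a=0$ and
\[\Pi(dy)=y^{-1}dm_1(y)+y^{-1}e^{-y}dy .\]
Then $m\le2z_n$ on $(0,z_n)$, so $F(z_n)\ge1/2$ for all $n$, and the integral diverges.

For $z\le1/2$, the Gamma part contributes at most 1 to $\int_{(z,2z]}dm/m$. The interval $(z,2z]$ meets at most one
block. If it meets the $n$-th one, then $z<b_n$ and the atoms contribute at most $4^n$. We obtain the required
bound by choosing $Q_n$ inductively, so large that $\omega\ge1+4^n$ on $(0,b_n]$.

We now prove $(P)$. Take $w=1$, and let $D_n=(\varepsilon_n,z_n]$. By (\ref{regen}) and the compensation
formula,
\[\mathbf{P}(Z\mbox{ visits }D_n)\le z_n+\int_{(0,1)}\Pi(dy)\int_{\{u>z_n,\ u-y\in D_n\}}\frac{du}{m(u)} .\]
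The jumps $y<z_n$ contribute at most $m(z_n-)/m(z_n)\le2/Q_n$. For $y\ge z_n$, the inner integral is at most
$z_n/m(y+\varepsilon_n)$, and we distinguish three cases.
\begin{itemize}
\item Since $m(y)\ge\sqrt{Q_nz_ny}$ on $[z_n,1]$, the Gamma part contributes at most $2/\sqrt{Q_n}$.
\item An atom $y\ne b_n$ of the $n$-th block has mass at most $m_1(y)/z_n$, and
$m(y+\varepsilon_n)\ge Q_nm_1(y)$. These atoms contribute at most $k_n^2/Q_n$ in total.
\item Any atom $y\ge z_n$ contributes at most $z_n/y$. This gives $1/k_n$ for $b_n$. The earlier blocks contain
fewer than $k_n^2$ atoms, all at least $Q_nz_n$, and they give at most $k_n^2/Q_n$.
\end{itemize}
The total is $O(2^{-n})$. So $Z$ visits only finitely many $D_n$, almost surely, and it spends a finite time in
each of them. By (\ref{regen}), the expected time spent outside $\bigcup D_n$ before $\zeta$ is at most
\[\frac1{m(z_1)}+\sum_{n\ge2}\int_{z_n}^{\varepsilon_{n-1}}\frac{du}{m(u)}
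\le\frac1{m(z_1)}+\sum_{n\ge2}\Big(\frac{b_n}{Q_nz_n}+\frac{\varepsilon_{n-1}}{z_{n-1}}\Big)<\infty .\]
Hence $\mathbf{P}(\zeta<\infty)=1$. The Gamma part ensures that $S$ has transition densities, so
$f_\zeta\equiv1$ by Theorem \ref{01}.
\end{proof}

\noindent Together with Corollary \ref{robust}, this shows that adding negative jumps to $X$ can destroy
absorption.

\section{Open questions}

Property $(P)$ is now decided for all subordinators satisfying $(D)$. It is also decided for the processes of
Theorem \ref{rv} with $\bar\pi$ convex, $\Delta\ne0$ and $(C_\infty)$. The following cases remain open.
\begin{itemize}
\item[$\bullet$] Subordinators for which $(D)$ fails and $\int_0^1dy/m(y)=\infty$. By Corollary \ref{robust} and
Proposition \ref{skip}, both behaviours occur in this case, and no exact criterion for subordinators can be
monotone in $\Pi$. We do not know whether $f_\zeta=1$ a.e.\ always implies $(P)$.
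\item[$\bullet$] Processes which are not monotone and are not decided by Theorems \ref{main}, \ref{convex} and
\ref{rv}. They include the non-stable processes on the critical curve $\Delta=0$.
\end{itemize}

\end{document}
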